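\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large\bf The Bjorken sum rule on the measured line $Q^2(x)$:\\
a test without assumptions on the asymmetry $A_1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\noindent{\large\bf Abstract}

\medskip\noindent
Polarized deep inelastic experiments measure each $x$ bin at its own $Q^2$. We show that the Bjorken sum rule can be written directly on this line. For any line of bounded logarithmic slope there is a unique target-independent weight $w(x)$ such that $\int dx\, w\,(g_1^p-g_1^n)=g_A/6$ to all orders of leading-twist QCD. No assumption on $A_1$, no $F_3$ data and no fitted evolution enter. For $Q^2\propto x^k$ the weight depends only on the local coupling, and we express it through known kernels up to order $\alpha_s^4$. At fixed energy transfer, with three flavours and $A=\alpha_s/\pi$, it is $w=1+2.360A+11.88A^2+52.8A^3+\dots$ The $A^4$ coefficient is reduced to one integral of the known four-loop splitting function.

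\medskip\noindent
PACS number(s): 13.60.Hb, 11.55.Hx, 13.88.+e

\newpage
\noindent
The spin structure function $g_1$ is extracted from the asymmetry $A_1\simeq g_1/F_1$. The Bjorken sum rule \cite{Bj} fixes the first moment of $g\equiv g_1^p-g_1^n$ at a common $Q^2$:
\begin{equation}
\int_0^1 dx\, g(x,Q^2)=\frac{g_A}{6}\,C_B,\qquad
C_B=1-A-3.583A^2-20.22A^3-175.7A^4-\dots
\label{bj}
\end{equation}
Here $A=\alpha_s(Q^2)/\pi$, and the coefficients are for three flavours \cite{LV,BCK}. The data, however, lie on a line $Q^2(x)$. In COMPASS this line rises from $1.1$ to $61~{\rm GeV}^2$ \cite{C17}.

The tests made so far first move the data to one scale. Ellis and Karliner took $A_1$ to be independent of $Q^2$ \cite{EK}. Kotikov and Peshekhonov replaced this by the approximate $Q^2$ independence of $g_1/F_3$ at $x>0.01$ \cite{KP}. Other analyses evolve fitted parton distributions \cite{ANR,ABFR}. COMPASS does so at next-to-leading order (NLO) and finds $0.192\pm0.007\pm0.015$ for the integral at $3~{\rm GeV}^2$ \cite{C16,C17}, and recent global fits reach NNLO \cite{NNLO}. Truncated and weighted moments \cite{TMM} deal with the cut in $x$, but they too are taken at fixed $Q^2$. Thus the step to a common scale rests on an ansatz or a fitted shape, and it is made at a lower order than Eq.~(\ref{bj}).

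This article starts from the remark that the step can be omitted. The evolution is linear and conserves the axial charge, so its effect on the first moment can be transferred from the unknown function $g$ to a calculable weight. To our knowledge the resulting sum rule is new. We work at leading twist with massless quarks, and ``exact'' means valid to every order in $\alpha_s$, as for Eq.~(\ref{bj}).

\medskip
Consider first the nonsinglet evolution. We put $a=\alpha_s/4\pi$ and $D=d/d\ln Q^2$, so that $Da=-\beta_0a^2-\beta_1a^3-\dots$ Moments are written as $h(n)=\int_0^1dz\,z^nh(z)$, and the first moment corresponds to $n=0$. Factorization gives
\[
g=\tfrac16\,C\otimes\Delta q_3,\qquad D\,\Delta q_3=P\otimes\Delta q_3,
\]
where $C=\delta(1-z)+\sum_{j\ge1}a^jc_j$, and $P=\sum_{j\ge0}a^{j+1}P_j$ is the splitting function $P^-_{ns}$. One has $P(0,a)=0$ and $C(0,a)=C_B$. The function $f=g/C_B$ therefore has the first moment $g_A/6$ at every scale. It evolves with a physical kernel, of the type used in \cite{vNV}:
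\begin{equation}
Df=K\otimes f,\qquad
K(n,a)=P(n,a)+D\ln\frac{C(n,a)}{C(0,a)}=\sum_{j\ge0}a^{j+1}K_j(n).
\label{K}
\end{equation}

Only two standard properties of the kernels are needed. The first is $K(0,a)=0$. The second is that the $K_j$ and their convolution products are finite sums of $\delta(1-z)$, of the distributions $[\ln^i(1-z)/(1-z)]_+$, and of functions bounded by powers of $|\ln z|$ and $|\ln(1-z)|$. The input $f$ is assumed to be smooth in $0<x<1$ and integrable with any power of these logarithms.

Write the solution as $f(Q^2)=E(a,\ell)\otimes f(\mu^2)$, with $a=a(\mu^2)$ and $\ell=\ln(Q^2/\mu^2)$. Taylor's formula gives, for every $i\ge0$,
\begin{equation}
a(Q^2)^i\,E(z;a,\ell)=\sum_{m\ge0}\frac{\ell^m}{m!}\,(D+K\otimes)^m\,a^i\delta(1-z)
=a^i\delta(1-z)+\sum_{j>i}a^jE_{ji}(z,\ell).
\label{E}
\end{equation}
Each $E_{ji}$ is a polynomial in $\ell$ without a constant term.

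Now let $Q^2(x)$ be any continuous line, rising or falling, whose slope is bounded:
\[
|\ell(x,z)|\le k_*|\ln z|,\qquad \ell(x,z)\equiv\ln\frac{Q^2(xz)}{Q^2(x)} .
\]
A polygon through the measured points is an example. We denote $a(Q^2(x))$ by $a_x$ and look for a series $U(x)=\sum_j u_j(x)\,a_x^j$ with $u_0=1$. Expressing $f$ on the line through $f$ at one scale $\mu^2$, we obtain
\begin{gather}
\int_0^1dx\,U(x)f(x,Q^2(x))=\int_0^1d\xi\,f(\xi,\mu^2)\,\psi(\xi,\mu^2),\label{dual}\\
\psi(\xi,\mu^2)=\int_0^1dz\,U(\xi z)\,E\Bigl(z;a(\mu^2),\ln\frac{Q^2(\xi z)}{\mu^2}\Bigr).\nonumber
\end{gather}
The left side equals $g_A/6$ for every input if and only if $\psi\equiv1$. To avoid large logarithms we impose this condition only at the local scale $\mu^2=Q^2(\xi)$:
\begin{equation}
\int_0^1dz\,U(xz)\,E\bigl(z;a_x,\ell(x,z)\bigr)=1 .
\label{master}
\end{equation}
By Eq.~(\ref{E}) this is the explicit recursion
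\begin{equation}
u_j(x)=-\sum_{i<j}\int_0^1dz\;u_i(xz)\,E_{ji}\bigl(z,\ell(x,z)\bigr).
\label{rec}
\end{equation}

The integrals in Eq.~(\ref{rec}) converge absolutely. Every term contains a factor $\ell(x,z)$, which removes the $\delta$ functions and cancels the pole at $z=1$. What remains is bounded, uniformly in $x$, by a power of $1+|\ln z|+|\ln(1-z)|$. By induction all $u_j$ are bounded.

The $u_j$ are also regular enough to be used in Eq.~(\ref{dual}). A shift of $\ln x$ by a small $\epsilon$ changes $\ell(x,z)$ by at most $2k_*\min(\epsilon,|\ln z|)$. Hence it changes $u_j$ by $O(\epsilon|\ln\epsilon|^p)$ for some $p$, again by induction. So the $u_j$ are H\"older continuous in $\ln x$ with every exponent below one. Plus distributions act on such functions and preserve this property.

It remains to show that Eq.~(\ref{master}) implies $\psi\equiv1$. The left side of Eq.~(\ref{dual}) does not depend on $\mu^2$, so
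\[
\frac{d\psi(\xi,\mu^2)}{d\ln\mu^2}=-\int_0^1dz\,K(z,a(\mu^2))\,\psi(\xi z,\mu^2).
\]
Because $K(0,a)=0$, the difference $\psi-1$ obeys the same equation. Suppose that its expansion begins with $a(\mu^2)^j\chi(\xi,\ln\mu^2)$. Both $K$ and the running of $a$ raise the order by one, so $\chi$ is independent of $\mu^2$. By Eq.~(\ref{master}) it vanishes at $\mu^2=Q^2(\xi)$. Hence $\chi=0$, and $\psi=1$ at every order.

We have thus derived the sum rule
\begin{equation}
\boxed{\;\int_0^1dx\;w(x)\,g\bigl(x,Q^2(x)\bigr)=\frac{g_A}{6},\qquad w(x)=\frac{U(x)}{C_B(a_x)}\;}
\label{main}
\end{equation}
with $U$ given by Eq.~(\ref{rec}). The weight is unique. If two weights that work for every input first differed at some order, their difference at that order would integrate to zero against every $f$, and so it would vanish. For a flat line $U=1$, and Eq.~(\ref{bj}) is recovered.

The weight at $x$ involves the line only below $x$. Let the data stop at $x_1$, where $Q^2=Q_1^2$, and continue the line as $Q^2=Q_1^2$ for $x<x_1$. There $\ell=0$ and $U=1$, so Eq.~(\ref{main}) becomes
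\begin{equation}
\int_{x_1}^1dx\;w(x)\,g\bigl(x,Q^2(x)\bigr)=\frac{1}{C_B(a(Q_1^2))}\int_{x_1}^1dx\;g(x,Q_1^2).
\label{cut}
\end{equation}
The data therefore give a truncated moment at a single scale exactly, however small $x_1$ is. This relation is independent of the behaviour of $g$ below $x_1$. Since $w$ is bounded at each order and is fixed in advance, the statistical error is simply that of a weighted sum of the bins.

The first two coefficients, for an arbitrary line, are
\begin{align}
u_1(x)&=-2C_F\int_0^1dz\,\frac{1+z^2}{1-z}\,\ell(x,z),\label{u1}\\
u_2(x)&=-\int_0^1dz\,\Bigl\{\ell\,\bigl[u_1(xz)K_0(z)+K_1(z)\bigr]
+\frac{\ell^2}{2}\bigl[K_0\otimes K_0-\beta_0K_0\bigr](z)\Bigr\}.\nonumber
\end{align}
Take a polygon in the $(\ln x,\ln Q^2)$ plane that is flat below $x_1$ and whose slope changes by $\delta k_i$ at the points $x_i$. Then $\ell=\sum_{x_i<x}\delta k_i\max(\ln z,\ln(x_i/x))$, and
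\begin{equation}
u_1(x)=\sum_{x_i<x}\delta k_i\,\Omega\Bigl(\frac{x_i}{x}\Bigr),\qquad
\Omega(r)=2C_F\Bigl[2\zeta_2-2\,{\rm Li}_2(r)-\frac54+r+\frac{r^2}{4}\Bigr].
\label{Om}
\end{equation}

\medskip
For a line of constant slope, $Q^2\propto x^k$, the calculation can be carried much further. The case $k=1$ is that of fixed energy transfer $\nu$. Now $\ell=k\ln z$ does not depend on $x$. The $u_j$ are therefore constants, and $U=U_k(a_x)$. Powers of $\ln z$ act as derivatives in $n$, so Eq.~(\ref{master}) takes the form
\begin{equation}
\sum_{m\ge0}k^m\,O_mU_k=1,\qquad O_m=[n^m]\,\bigl(D+K(n,a)\bigr)^m ,
\label{LB}
\end{equation}
where $[n^m]$ selects the coefficient of $n^m$. This is a series of Lagrange type. Series of that type are familiar from the reciprocity relation \cite{DMS}, where the argument of the anomalous dimension is also shifted by the anomalous dimension itself.

Write $K=\sum_{r\ge1}\kappa_r(a)\,n^r$ and let a prime denote $D$. Then $O_0=1$ and
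\begin{align*}
O_1U&=\kappa_1U,\\
O_2U&=(\kappa_1^2+\kappa_2')U+2\kappa_2U',\\
O_3U&=\bigl(\kappa_1^3+3(\kappa_1\kappa_2)'+\kappa_3''\bigr)U+3(2\kappa_1\kappa_2+\kappa_3')U'+3\kappa_3U'',\\
O_4\,1&=\kappa_1^4+6(\kappa_1^2\kappa_2)'+6\kappa_1'\kappa_3'+3(\kappa_2')^2
+4(\kappa_1\kappa_3''+\kappa_2\kappa_2''+\kappa_3\kappa_1'')+\kappa_4'''.
\end{align*}
The coefficient of $k^m$ in $U_k$ is $U^{(m)}=-\sum_{i=1}^mO_iU^{(m-i)}$, with $U^{(0)}=1$, and it is of order $a^m$. Four steps give
\begin{align}
U_k=1-k\kappa_1-D\Bigl[&k^2\kappa_2+k^3(\kappa_1\kappa_2+\kappa_3')\nonumber\\
&+k^4\bigl(\kappa_1^2\kappa_2+2\kappa_2\kappa_2'+2\kappa_1\kappa_3'+\kappa_1'\kappa_3+\kappa_4''\bigr)\Bigr]+O(k^5a^5).
\label{Uk}
\end{align}
As a check, at fixed coupling $O_m=\kappa_1^m$, and Eq.~(\ref{LB}) sums to $U_k=1-k\kappa_1$. With $K_{jr}=[n^r]K_j$, Eq.~(\ref{Uk}) reads
\begin{align}
u_1={}&-kK_{01},\qquad u_2=-kK_{11}+k^2\beta_0K_{02},\nonumber\\
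u_3={}&-kK_{21}+k^2(\beta_1K_{02}+2\beta_0K_{12})+2k^3\beta_0(K_{01}K_{02}-\beta_0K_{03}),\nonumber\\
u_4={}&-kK_{31}+k^2(\beta_2K_{02}+2\beta_1K_{12}+3\beta_0K_{22})\label{uj}\\
&+k^3\bigl[2\beta_1K_{01}K_{02}+3\beta_0(K_{01}K_{12}+K_{02}K_{11})-5\beta_0\beta_1K_{03}-6\beta_0^2K_{13}\bigr]\nonumber\\
&+3k^4\beta_0\bigl[K_{01}^2K_{02}-\beta_0(3K_{01}K_{03}+2K_{02}^2)+2\beta_0^2K_{04}\bigr].\nonumber
\end{align}

A line with $k>0$ cannot be followed to $x=0$, because it leaves the perturbative domain. This does not prevent the use of $U_k$. Suppose that the slope equals $k$ only between $x_1$ and $x$, and put $r=x_1/x$. Subtract from Eq.~(\ref{rec}) its version for constant slope. Up to powers of $\ln r$, the region $z<r$ contributes $O(r)$. For $z>r$ the kernels coincide, and by induction the $u_i(xz)$ differ by $O(r/z)$, whose integral is again $O(r)$ up to logarithms. Thus, at each order,
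\begin{equation}
u_j(x)=u_j\big|_{\text{constant }k}+O\bigl(r\,(1+|\ln r|)^p\bigr).
\label{edge}
\end{equation}
The low scales at the end of the line affect the weight only through these edge terms.

For leading-order evolution the series, including its edge terms, can also be summed. Here $E(n)=e^{\tau P_0(n)}$ with $\tau=\int_{Q_1^2}^{Q^2}a\,d\ln Q^2$, and the kernel $E(z)$ is positive for $\tau>0$. Take the line $\tau=bv$, where $v=\ln(x/x_1)\ge0$ and $b>0$. Equation~(\ref{cut}) requires that the part of $\psi(\xi,Q_1^2)$ coming from $\xi z>x_1$ be equal to $1$ for all $\xi>x_1$. The Laplace transform of this condition in $\ln(\xi/x_1)$ is
\[
\int_0^\infty dv\;U\,e^{-\lambda v}=\frac1n,\qquad \lambda=n-bP_0(n).
\]
For $|\arg n|\le3\pi/4$ and large $|n|$ one has $P_0=-4C_F\ln n+O(1)$. Hence there is an inverse function $n(\lambda)=\lambda+O(\ln\lambda)$, analytic for large ${\rm Re}\,\lambda$, and the solution is
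\begin{equation}
U(x)=\int_{c-i\infty}^{c+i\infty}\frac{d\lambda}{2\pi i}\,\frac{(x/x_1)^\lambda}{n(\lambda)}
\label{LL}
\end{equation}
with $c$ large. Its expansion begins with $1+b\,\Omega(x_1/x)$, in agreement with Eq.~(\ref{Om}).

\medskip
We can now say what is exact in the similarity of $g_1$ and $F_3$. The kernel and the coefficient function of $F_3^{\nu+\bar\nu}$ differ from those of $g$ only by $d^{abc}d_{abc}$ terms, which begin at order $a^3$ \cite{MVV04,MVV08}. The derivation above applies to $F_3$ as well, with $3$ in place of $g_A/6$. So on every line
\begin{equation}
\frac{\int_0^1dx\,w(x)\,g(x,Q^2(x))}{\int_0^1dx\,w(x)\,F_3(x,Q^2(x))}=\frac{g_A}{18}+O(a^3),
\end{equation}
whatever the shapes of the two functions.

The prescription of \cite{KP} instead multiplies the data by $F_3(x,Q_0^2)/F_3(x,Q^2(x))$. At first order this factor is $1-a\ln(Q^2(x)/Q_0^2)\,(P_0\otimes F_3)/F_3$. If $F_3$ vanishes as a power of $1-x$ and $Q^2(1)\ne Q_0^2$, this grows logarithmically as $x\to1$, whereas $u_1$ is bounded. By uniqueness, that prescription leaves a shape-dependent error already at order $\alpha_s$.

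For the singlet part we keep the first order only. The quark terms are then the same as before. In the $\overline{\rm MS}$ scheme the gluon coefficient function has zero first moment. The only new contribution comes from the term $2n_fa\,(2z-1)\otimes\Delta g$ in the evolution of $\Delta\Sigma$. With the usual D-state factor and the axial charges $g_A^{(0)}$ and $g_A^{(8)}$, we find
\begin{gather}
\int_0^1dx\,\frac{w(x)\,g_1^d(x,Q^2(x))}{1-1.5\,\omega_D}=\frac{g_A^{(8)}}{36}
+\frac19\Bigl[g_A^{(0)}+n_fa\int_0^1dx\,G(x)\,\Delta g(x)\Bigr]+O(a^2),\label{sing}\\
G(x)=2\int_0^1dz\,(2z-1)\,\ell(x,z).\nonumber
\end{gather}
For a line that is flat below $x_1$ and has slope $k$ above it, $G=k\,(1-x_1/x)^2$ at $x>x_1$ and $G=0$ below. Thus the gluon, which was neglected in \cite{KP}, enters through one smoothly truncated first moment.

\medskip
We turn to the numbers. The integrals given in the Appendix lead, for $Q^2\propto x^k$ and any $n_f$, to
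\begin{align}
u_1={}&k\,C_F\Bigl(4\zeta_2-\frac52\Bigr),\nonumber\\
u_2={}&k\,C_F\Bigl[C_F\Bigl(\frac{11}{4}-10\zeta_2+36\zeta_3-40\zeta_4\Bigr)
+C_A\Bigl(-\frac{137}{18}+\frac{466}{9}\zeta_2-62\zeta_3+20\zeta_4\Bigr)\nonumber\\
&\qquad+n_f\Bigl(\frac{16}{9}-\frac{76}{9}\zeta_2+8\zeta_3\Bigr)\Bigr]
+k^2\beta_0C_F\Bigl(4\zeta_3-\frac94\Bigr).
\label{u2}
\end{align}
At higher orders we take $n_f=3$, for which $\beta_0=9$, $\beta_1=64$ and $\beta_2=3863/6$. The quark charges then sum to zero, and graphs with the two photons on different quark lines drop out of $g$. So $C$ is the coefficient function of $F_3$ without its $d^{abc}d_{abc}$ part \cite{MVV08,BMSS}. The required Taylor coefficients are collected in Table~1.

The four-loop splitting function is now known analytically \cite{GMSY}. It enters only through the number
\[
\sigma=-\int_0^1dz\,\ln z\;P_3(z),
\]
which we have not evaluated.

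\medskip\noindent
{\bf Table 1.} Taylor coefficients at $n=0$ for three flavours.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
 & $n^0$ & $n^1$ & $n^2$ & $n^3$ & $n^4$\\ \hline\hline
$P_0=K_0$ & 0 & $-5.43965$ & $3.41097$ & $-2.93906$ & $2.78028$\\
$P_1$ & 0 & $-75.6057$ & $83.1756$ & $-107.3996$ & \\
$P_2$ & 0 & $-877.3$ & $1070.1$ & & \\
$P_3$ & 0 & $-\sigma$ & & & \\ \hline
$c_1$ & $-4$ & $-1.25150$ & $8.77451$ & $-12.00594$ & \\
$c_2$ & $-57.333$ & $-20.033$ & $60.791$ & & \\
$c_3$ & $-1293.8$ & $-602.2$ & & & \\ \hline
$K_1$ & 0 & $-64.3422$ & $4.205$ & $0.654$ & \\
$K_2$ & 0 & $-346.5$ & $-1203$ & & \\
$K_3$ & 0 & $24910-\sigma$ & & & \\ \hline\hline
\end{tabular}
\end{center}

Inserting these values into Eq.~(\ref{uj}), we get
\begin{align}
U_k=1&+1.3599\,k\,A+(4.0214\,k+1.9187\,k^2)A^2+(5.41\,k+4.59\,k^2+2.22\,k^3)A^3\nonumber\\
&+\Bigl[\Bigl(\frac{\sigma}{256}-97.3\Bigr)k-116.2\,k^2-3.01\,k^3-9.47\,k^4\Bigr]A^4+O(A^5),
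\label{num}
\end{align}
where $A$ is now taken at the local scale $Q^2(x)$. At fixed $\nu$ the full weight is
\begin{equation}
w=1+2.360A+11.88A^2+52.8A^3+\Bigl(93+\frac{\sigma}{256}\Bigr)A^4+\dots,
\end{equation}
to be compared with the weight at fixed $Q^2$,
\[
1/C_B=1+A+4.583A^2+28.38A^3+241A^4+\dots
\]

The size of the effect can be seen on the COMPASS deuteron line \cite{C17}. Its mean values of $Q^2$ follow, within about 8\%, a polygon with slope $0.66$ from $x=0.0046$ to $0.0244$ and slope $0.93$ above. Equation~(\ref{Om}) then gives $u_1=2.6$, $4.8$ and $5.0$ at $x=0.01$, $0.1$ and $0.4$. The constant-slope limit is $5.06$, so the edge terms are small in the valence region.

For $k=0.9$ and $\alpha_s=0.25$, the first three corrections in Eq.~(\ref{num}) are $0.097$, $0.033$ and $0.005$. The last of these lies beyond NLO evolution. With the mean slope $k=0.83$ and the same coupling, the gluon factor $n_fak$ in Eq.~(\ref{sing}) is $0.05$. One unit of gluon polarization therefore shifts the extracted $g_A^{(0)}$ by $0.05$. This is the size of the evolution uncertainty in \cite{C17}, which is attributed there to the gluon.

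\medskip
The results can be summarized as follows.
\begin{itemize}
\item Equations~(\ref{main}) and (\ref{cut}) replace the approximate scaling of $g_1/F_3$, and the fitted evolution used since, by an identity valid to all orders. It holds for every shape of $g_1^p-g_1^n$ and is not restricted to $x>0.01$.
\item For lines of constant slope, Eq.~(\ref{uj}) gives the weight through $\alpha_s^4$, the highest known order of the fixed-$Q^2$ sum rule. The numerical coefficients are complete through $\alpha_s^3$. At $\alpha_s^4$ they are complete up to the single integral $\sigma$.
\item The unmeasured ends of the $x$ range must still be estimated. Power corrections and charm mass effects \cite{BFF} are not included. We have not reanalysed the data and quote no new experimental value of $g_A$.
\end{itemize}

\bigskip\noindent
{\large\bf Appendix}

\medskip\noindent
Put $d_1=c_1$, $d_2=c_2-c_1^2/2$ and $d_3=c_3-c_1c_2+c_1^3/3$ in moment space, and drop the $n^0$ term of each. Equation~(\ref{K}) then gives
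\begin{gather*}
K_0=P_0,\qquad K_1=P_1-\beta_0d_1,\qquad K_2=P_2-\beta_1d_1-2\beta_0d_2,\\
K_3=P_3-\beta_2d_1-2\beta_1d_2-3\beta_0d_3 .
\end{gather*}
At one loop, with $N=n+1$ and the harmonic sums $S_i=S_i(N)$,
\begin{align*}
P_0&=C_F\Bigl[3+\frac{2}{N(N+1)}-4S_1\Bigr],\\
c_1&=C_F\Bigl[2S_1^2-2S_2+3S_1-\frac{2S_1}{N(N+1)}+\frac{2}{N^2}+\frac1N+\frac{2}{N+1}-9\Bigr].
\end{align*}
Hence $[n^r]P_0=(-1)^rC_F(4\zeta_{r+1}-2-2^{-r})$ for $r\ge1$, and $[n^1]c_1=C_F(6\zeta_2-4\zeta_3-6)$.

At higher orders we use $[n^r]h=(-1)^rM_r[h]$, where $M_r[h]=\frac1{r!}\int_0^1dz\,|\ln z|^rh(z)$. Terms with $\delta(1-z)$ do not contribute for $r\ge1$. The basic integrals are
\begin{align*}
M_r[z^m\ln^jz]&=\frac{(-1)^j(r+j)!}{r!\,(m+1)^{r+j+1}},\\
M_r\Bigl[\frac{\ln^j(1-z)}{1-z}\Bigr]&=(-1)^jj!\,\zeta(r+1,\{1\}^j),\\
M_r[\ln^iz\,\ln^j(1-z)]&=(-1)^{i+j}\frac{(r+i)!\,j!}{r!}\,v_{r+i,j}.
\end{align*}
Here $\zeta(\dots)$ are multiple zeta values, and integration by parts gives
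\[
v_{s,j}=v_{s-1,j}+v_{s,j-1}-\zeta(s+1,\{1\}^{j-1}),\qquad v_{s,0}=v_{0,j}=1 .
\]
The few remaining terms reduce to the sums $\sum_{m\ge1}m^{-1}(m+2)^{-s}$.

For $z<1$ the two-loop kernel \cite{CFP} is
\[
P_1=4C_F\bigl[C_Fp_F+C_Ap_A+\tfrac12n_fp_f-(C_F-\tfrac12C_A)\,p_R\bigr].
\]
With $p(z)=(1+z^2)/(1-z)$, its parts are
\begin{align*}
p_F&=-\bigl(2\ln(1-z)+\tfrac32\bigr)p\ln z-\bigl(\tfrac32+\tfrac72z\bigr)\ln z-\tfrac12(1+z)\ln^2z-5(1-z),\\
p_A&=\bigl(\tfrac12\ln^2z+\tfrac{11}6\ln z+\tfrac{67}{18}-\zeta_2\bigr)p+(1+z)\ln z+\tfrac{20}3(1-z),\\
p_f&=-\bigl(\tfrac23\ln z+\tfrac{10}9\bigr)p-\tfrac43(1-z),\\
p_R&=2p(-z)S(z)+2(1+z)\ln z+4(1-z).
\end{align*}
The function $S$ is defined by
\[
S(z)=\tfrac12\ln^2z-\zeta_2-2T(z),\qquad T(z)=\int_0^z\frac{\ln t}{1+t}\,dt .
\]
Its moments follow from
\[
\int_0^1dz\,z^{s-1}S=\frac1s\Bigl[\frac1{s^2}-\frac2{(s+1)^2}+\frac2{(s+2)^2}-\dots\Bigr].
\]
Since $T(1)=-\zeta_2/2$, one also has
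\[
M_1\Bigl[\frac{S}{1+z}\Bigr]=-\int_0^1dz\,T'S=\frac{21}{8}\zeta_4-\frac14\zeta_2^2=2\zeta_4 .
\]
The results are listed in Table~2.

\medskip\noindent
{\bf Table 2.} Logarithmic moments of the two-loop kernel.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline\hline
 & $M_1$ & $M_2$ & $M_3$\\ \hline\hline
$p_F$ & $\frac{157}{16}-5\zeta_2-2\zeta_4$ & $-1.089845$ & $-2.491025$\\
$p_A$ & $-\frac{139}{144}+\frac{313}{36}\zeta_2-\frac{22}{3}\zeta_3+\zeta_4$ & $5.496748$ & $6.959313$\\
$p_f$ & $-\frac{10}{9}-\frac{20}{9}\zeta_2+\frac83\zeta_3$ & $-0.383611$ & $0.305674$\\
$p_R$ & $\frac{73}{8}-\frac52\zeta_2-9\zeta_3+8\zeta_4$ & $6.802303$ & $12.734100$\\ \hline\hline
\end{tabular}
\end{center}

For $P_2$ we take the parametrization of $P^{(2)-}_{ns}$ in \cite{MVV04}. For $c_2$ and $c_3$ we take Eqs.~(3.6) and (3.7) of \cite{MVV08}, without the $fl_{02}$ term. Term-by-term integration gives
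\begin{align*}
[n^1]P_2&=-1555.05+219.22\,n_f+2.237\,n_f^2, & [n^1]c_2&=-7.345-4.2295\,n_f,\\
[n^2]P_2&=1549.65-154.46\,n_f-1.795\,n_f^2, & [n^2]c_2&=58.750+0.680\,n_f,\\
[n^1]c_3&=-647.25+15.53\,n_f-0.175\,n_f^2 .
\end{align*}
These parametrizations are accurate to about one part in a thousand. This limits the precision of the $kA^3$, $kA^4$ and $k^2A^4$ coefficients in Eq.~(\ref{num}). The other coefficients use only exact one- and two-loop expressions.

\begin{thebibliography}{99}
\bibitem{Bj} J.D.~Bjorken, Phys. Rev. {\bf 148} (1966) 1467.
\bibitem{LV} S.A.~Larin and J.A.M.~Vermaseren, Phys. Lett. {\bf B259} (1991) 345.
\bibitem{BCK} P.A.~Baikov, K.G.~Chetyrkin and J.H.~K\"uhn, Phys. Rev. Lett. {\bf 104} (2010) 132004.
\bibitem{C17} COMPASS Collaboration, C.~Adolph et al., arXiv:1612.00620.
\bibitem{EK} J.~Ellis and M.~Karliner, Phys. Lett. {\bf B313} (1993) 131.
\bibitem{KP} A.V.~Kotikov and D.V.~Peshekhonov, Phys. Rev. {\bf D54} (1996) 3162.
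\bibitem{ANR} G.~Altarelli, P.~Nason and G.~Ridolfi, hep-ph/9311255.
\bibitem{ABFR} G.~Altarelli, R.D.~Ball, S.~Forte and G.~Ridolfi, hep-ph/9701289.
\bibitem{C16} COMPASS Collaboration, C.~Adolph et al., arXiv:1503.08935.
\bibitem{NNLO} V.~Bertone, A.~Chiefa and E.R.~Nocera, arXiv:2404.04712; I.~Borsa et al., arXiv:2407.11635; J.~Cruz-Martinez et al., arXiv:2503.11814.
\bibitem{TMM} S.~Forte and L.~Magnea, hep-ph/9812479; D.~Kotlorz and A.~Kotlorz, hep-ph/0610282; D.~Kotlorz, S.V.~Mikhailov, O.V.~Teryaev and A.~Kotlorz, arXiv:1704.04253.
\bibitem{vNV} W.L.~van Neerven and A.~Vogt, hep-ph/0103123; J.~Bl\"umlein and H.~B\"ottcher, hep-ph/0203155.
\bibitem{DMS} Yu.L.~Dokshitzer, G.~Marchesini and G.P.~Salam, hep-ph/0511302; B.~Basso and G.P.~Korchemsky, hep-th/0612247.
\bibitem{MVV04} S.~Moch, J.A.M.~Vermaseren and A.~Vogt, hep-ph/0403192.
\bibitem{MVV08} S.~Moch, J.A.M.~Vermaseren and A.~Vogt, arXiv:0812.4168.
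\bibitem{BMSS} J.~Bl\"umlein, P.~Marquard, C.~Schneider and K.~Sch\"onwald, arXiv:2208.14325.
\bibitem{GMSY} T.~Gehrmann, A.~von Manteuffel, V.~Sotnikov and T.-Z.~Yang, arXiv:2604.09534.
\bibitem{BFF} J.~Bl\"umlein, G.~Falcioni and A.~De Freitas, arXiv:1605.05541.
\bibitem{CFP} G.~Curci, W.~Furmanski and R.~Petronzio, Nucl. Phys. {\bf B175} (1980) 27; R.K.~Ellis and W.~Vogelsang, hep-ph/9602356.
\end{thebibliography}

\end{document}
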